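\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\Jac}{{\mathrm{Jac}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\OO}{{\mathrm{O}}}
\newcommand{\St}{{\mathrm{St}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\title[Bessel models and projective restrictions]{Bernstein components of Bessel model spaces and projective restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
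Let $V$ be a quadratic space over a $p$-adic field. We identify every Bernstein component of every Bessel model space of $\OO(V)$ with cuspidal coefficient with an explicit projective module over an affine Hecke algebra. We give a necessary and sufficient condition for an irreducible representation of $\OO_{n+1}$ to be projective over $\OO_n$, and list these representations outside a range of small cases. We also determine all pairs of reductive groups for which the Steinberg representation has projective restriction.
\end{abstract}

\maketitle

\section{Introduction}

Bessel models go back to Novodvorsky and Piatetski-Shapiro \cite{NPS}, and were put in their general form by Gan, Gross and Prasad \cite{GGP}. Let $F$ be a $p$-adic field, and let $W\subset V$ be quadratic spaces over $F$ such that $W^{\perp}$ is the sum of a line and $r$ hyperbolic planes. This pair determines a unipotent subgroup $N$ of $\OO(V)$ and a character $\psi$ of $N$, both normalized by $\OO(W)$. For a cuspidal representation $\sigma$ of $\OO(W)$, the Bessel model space is
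\[
K_V\sigma=\ind_{\OO(W)N}^{\OO(V)}(\sigma\otimes\psi).
\]
We write $m(\pi,\sigma)$ for the Bessel multiplicity of a pair of representations. Chan and Savin \cite{CS1}, following Brubaker, Bump and Friedberg \cite{BBF}, computed the Iwahori component of this space when $p$ is odd, $V$ is split, $W$ is an anisotropic plane and $\sigma$ is unramified. For $W=0$, the Gelfand--Graev representation, all components were computed by Baki\'c and Savin \cite{BaS}. Prasad \cite{P} proved that $K_V\sigma$ is always projective.

Our first result, Theorem \ref{T:bessel}, computes all components for all $p$, $V$, $W$ and $\sigma$. A component is given by cuspidal representations $\rho$ of general linear groups and a cuspidal representation $\sigma_0$ of an orthogonal group. Its Hecke algebra is a tensor product of algebras of types $\widetilde A$ and $\widetilde C$. The component of $K_V\sigma$ vanishes unless $m(\sigma_0,\sigma)=1$, and is then induced from a character of a finite dimensional subalgebra. For a factor of type $\widetilde C$ there are four candidates. The right one is selected by the signs in the relation
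\[
\alpha(\rho,\sigma)=\left|\alpha(\rho,\sigma_0)\pm\tfrac12\right|
\]
between the cuspidal reducibility points of $\sigma$ and $\sigma_0$. (If $\alpha(\rho,\sigma_0)=0$, the sign depends on the normalization of the generators.) The proof does not use the Langlands correspondence or the Gan--Gross--Prasad conjecture.

\smallskip

Our second result concerns restriction from $\OO(V')$ to $\OO(V)$, where $V$ has codimension one in $V'$. It is shown in \cite{CS1} that the Iwahori component of the Steinberg representation of $\SO_{2n+2}$ is projective over $\SO_{2n+1}$. For general linear groups, after \cite{CS3}, Chan \cite{C} found all irreducible representations with projective restriction. We consider the same problem for orthogonal groups. Let $\pi$ be an irreducible representation of $\OO(V')$, and let $\sigma$ be a cuspidal representation of $\OO(V_r)$, where $V_r$ is $V$ with $r$ hyperbolic planes removed. For cuspidal representations $\rho_i$ of $\GL_{d_i}$ with $\sum d_i\leq r$, put
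\begin{equation}\label{E:e}
e_\sigma(\rho_1,\ldots,\rho_n)=\sum m(\pi_0,\sigma),
\end{equation}
where the sum runs over the irreducible subquotients $\rho_1|\det|^{s_1}\otimes\cdots\otimes\rho_n|\det|^{s_n}\otimes\pi_0$ of the Jacquet module of $\pi$, counted with multiplicity. Theorem \ref{T:criterion} says that $\pi$ is projective over $\OO(V)$ if and only if
\begin{equation}\label{E:mult}
e_\sigma(\rho_1,\ldots,\rho_n)=m(\pi,\sigma)\,e_\sigma(\rho_1)\cdots e_\sigma(\rho_n)
\end{equation}
for all such $\sigma$ and $\rho_i$. In Theorem \ref{T:list} we solve these equations. The non-cuspidal solutions are generalized Steinberg representations and irreducibly induced representations $\St(\Delta)\rtimes\pi_c$, subject to explicit conditions on the Bessel models of the cuspidal representation $\pi_c$. The list leaves out one range: the cuspidal support of $\pi$ has at most three general linear factors, and their total degree exceeds the Witt index of $V$. There \eqref{E:mult} still decides the question, but it has further solutions, which we do not enumerate.

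\smallskip

The third result, Theorem \ref{T:steinberg}, treats any pair $G\subset G'$ of connected reductive groups. The Steinberg representation of $G'$ is projective over $G$ if and only if $G$ contains no isotropic connected normal subgroup of $G'$. For Gan--Gross--Prasad pairs, Chen \cite{Ch} has proved the vanishing of higher $\Ext$ groups between tempered representations, together with a projectivity result, and we do not claim Theorem \ref{T:steinberg} as new for those pairs.

\section{Basic case}\label{S:basic}

Let $F$ be a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and residue field of order $q$. Representations are smooth and complex, $\nu=|\det|$, and $\times$, $\rtimes$ denote normalized parabolic induction. Let $\Jac_k$ be the normalized Jacquet functor from $\OO(V)$ to $\GL_k\times\OO(V_k)$. A cuspidal representation of $\OO(V)$ is an irreducible one killed by all $\Jac_k$ with $k>0$. Thus the split group $\OO_2$ has none, and cuspidal representations are projective and injective. Irreducible representations of $\OO(V)$ are self-dual \cite{MVW}.

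The \emph{class} of a cuspidal representation $\rho$ of $\GL_d$ is the set of its unramified twists, and $d$ is its \emph{degree}. Put $Q=q^f$, where $f$ is the number of unramified characters fixing $\rho$. The Bernstein component of $\rho$ is the category of $\C[X^{\pm1}]$-modules, with $\rho\nu^s$ corresponding to $X=Q^s$.

Assume that $\rho$ is self-dual. Its class contains one other self-dual representation $\rho'$, at $X=-1$. For a cuspidal representation $\sigma_0$ of an orthogonal group there is a unique real $\alpha(\rho,\sigma_0)\geq0$ such that $\rho\nu^{\alpha(\rho,\sigma_0)}\rtimes\sigma_0$ is reducible. Put $\alpha=\alpha(\rho,\sigma_0)$ and $\beta=\alpha(\rho',\sigma_0)$, and name $\rho,\rho'$ so that $\alpha\geq\beta$. By Heiermann's theorem, recalled in the next section, the component of $\rho\rtimes\sigma_0$ is the category of modules over the algebra with generators $T_0,T_1$ and relations
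\[
(T_0+1)(T_0-Q^{\alpha-\beta})=0,\qquad (T_1+1)(T_1-Q^{\alpha+\beta})=0.
\]
The Jacquet module is given by the action of $X=Q^{\alpha}(T_0T_1)^{-1}$. The algebra has four characters:
\[
\begin{array}{c|cccc}
 &\tau^+(\rho)&\tau^-(\rho)&\tau^+(\rho')&\tau^-(\rho')\\ \hline
T_0&-1&Q^{\alpha-\beta}&Q^{\alpha-\beta}&-1\\
T_1&-1&Q^{\alpha+\beta}&-1&Q^{\alpha+\beta}\\
X&Q^{\alpha}&Q^{-\alpha}&-Q^{\beta}&-Q^{-\beta}
\end{array}
\]
The other irreducible modules are fully induced, of dimension two. The representations $\tau^\pm(\rho)$ are the constituents of $\rho\nu^\alpha\rtimes\sigma_0$. If $\alpha>0$, then $\tau^+(\rho)$ is the square integrable one. If $\alpha=0$, the labels depend on the generators, which we fix once and for all.

We define four projective modules $P_1(\epsilon,\epsilon')$ by inducing from the subalgebra generated by one $T_i$:
\begin{equation}\label{E:table}
\begin{array}{c|cccc}
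(\epsilon,\epsilon')&(+,+)&(-,-)&(+,-)&(-,+)\\ \hline
\text{character}&T_1\mapsto-1&T_1\mapsto Q^{\alpha+\beta}&T_0\mapsto-1&T_0\mapsto Q^{\alpha-\beta}
\end{array}
\end{equation}
The one-dimensional quotients of $P_1(\epsilon,\epsilon')$ are $\tau^{\epsilon}(\rho)$ and $\tau^{\epsilon'}(\rho')$. By \cite[\S3.1]{BaS}, every module which is free of rank one over $\C[X^{\pm1}]$ is one of these four.

\section{Hecke algebras of orthogonal groups}

\subsection{General linear groups}
A Bernstein component $\fa$ of $\GL_k$ is a multiset of classes, of total degree $k$; let $|\fa|$ be its cardinality. Its Hecke algebra $H_\fa$ is a tensor product over the distinct classes. The factor for a class of multiplicity $n$ is the affine Hecke algebra of $\GL_n$, with generators $X_1^{\pm1},\ldots,X_n^{\pm1},T_1,\ldots,T_{n-1}$ normalized by
\[
(T_j+1)(T_j-Q)=0,\qquad T_jX_jT_j=QX_{j+1}.
\]
Let $A$ be the ring of Laurent polynomials in all the variables, and write $X_\rho$ for the variable $X_1$ of the class $\rho$. The module attached to a representation $\Pi$ is denoted by $\Pi_\fa$. Jacquet functors correspond to restriction to parabolic subalgebras, and \emph{weights} are generalized eigenvalues of $A$. The essentially square integrable representation $\St(\Delta)$ of a segment $\Delta$ is a character with $T_j\mapsto-1$. We also write it as $\St[a;n]$, where $[a;n]=(a,aQ^{-1},\ldots,aQ^{1-n})$ is its weight.

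Let $\Gamma_k$ be the Gelfand--Graev representation of $\GL_k$. Its Jacquet modules are the Gelfand--Graev representations of the Levi subgroups \cite{BH}. Its component $\Gamma_\fa$ is induced from the character $T_j\mapsto-1$ of the finite Hecke algebra \cite{CS2,BaS}, so it is free of rank one over $A$.

Let $E$ be a finite dimensional $H_\fb$-module. By the geometric lemma, $E\times\Gamma_\fc$ is filtered, over $A$, by copies of $E\otimes\Gamma_\fc$ with shuffled variables. Hence it is \emph{pure}: every non-zero $A$-submodule has support of dimension $|\fc|$. By the second adjointness, it is generated by a copy of $\Gamma_\fc\otimes E$, in which the variables of $\fc$ come first in each class.

Fix one class and a polynomial $g=\prod_{i=1}^h(X-a_i)$ with $a_i\neq0$. Let $Y_n(g)$ be the largest quotient killed by $g(X_1)$ of $\Gamma_\fa$, where $\fa$ consists of $n$ copies of the class.

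\begin{lemma}\label{L:Y}
The module $Y_n(g)$ has dimension $h^n$. It has the same weights, with multiplicity, as
$\bigoplus_{j_1+\cdots+j_h=n}\St[a_1;j_1]\times\cdots\times\St[a_h;j_h]$.
\end{lemma}
\begin{proof}
The quotient of $H_\fa$ by $g(X_1)$ has the basis $X_1^{c_1}\cdots X_n^{c_n}T_w$ with $0\leq c_i<h$, even when the $a_i$ are indeterminates \cite{AK}. So the $Y_n(g)$ form an algebraic family of dimension $h^n$, and we may assume that the $a_i$ are in general position. The listed modules are then distinct, irreducible, generic and killed by $g(X_1)$. Their sum is therefore a quotient of $Y_n(g)$, and it has dimension $h^n$.
\end{proof}

\subsection{Orthogonal groups}
A Bernstein component of $\OO(V)$ is given by a pair $\fs=(\fa,\sigma_0)$, where $\sigma_0$ is cuspidal and no two distinct classes in $\fa$ are dual to each other. Heiermann (\cite{H1}, and \cite[Annex A]{H2} for the full orthogonal group; see also \cite[\S2]{BaS}) proved that it is the category of modules over an algebra $H_\fs\supset H_\fa$ of the following form, restriction to $H_\fa$ being the $\sigma_0$-part of the Jacquet functor. The algebra is a tensor product over the classes. For a class which is not self-dual, the factor is that of $H_\fa$. For a self-dual class of multiplicity $n$, it is generated by $T_0,\ldots,T_n$ with the braid relations of type $\widetilde C_n$. The end generators $T_0,T_n$ satisfy the quadratic relations of Section \ref{S:basic}, and
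\[
X_1=Q^{\alpha+n-1}(T_0T_1\cdots T_n\cdots T_1)^{-1}.
\]
If $T_0'=(T_1\cdots T_{n-1})^{-1}T_0(T_1\cdots T_{n-1})$, then $X_n=Q^\alpha(T_0'T_n)^{-1}$. The elements $T_0'$ and $T_n$ commute with $X_1,\ldots,X_{n-1}$ and generate the algebra of the basic case. We call it the basic subalgebra.

Define $P_n(\epsilon,\epsilon')$ by inducing a character of $\langle T_1,\ldots,T_n\rangle$ or of $\langle T_0,\ldots,T_{n-1}\rangle$. The character sends $T_1,\ldots,T_{n-1}$ to $-1$, and its value on the end generator is given by \eqref{E:table}, with $T_n$ in place of $T_1$. These modules are free of rank one over $A$. Over the basic subalgebra, $P_n(\epsilon,\epsilon')$ is a multiple of $P_1(\epsilon,\epsilon')$.

The next two lemmas are variants of arguments in \cite{CS3} and \cite{BaS}.

\begin{lemma}\label{L:proj}
An $H_\fs$-module which is finitely generated and projective over $A$ is projective.
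\end{lemma}
\begin{proof}
Let $\Pi$ be the module and $i$ its projective dimension, which is finite. Since $H_\fs$ is finite over a finitely generated center, $\Ext^i(\Pi,\tau)\neq0$ for some simple $\tau$. The functor $\Ext^i(\Pi,-)$ is right exact, and $\tau$ is a quotient of $\Hom_A(H_\fs,\chi)$ for a character $\chi$ of $A$. Thus $\Ext^i_A(\Pi,\chi)\neq0$, and $i=0$.
\end{proof}

\begin{lemma}\label{L:rankone}
Let $\Pi$ be an $H_\fs$-module whose restriction to $H_\fa$ is $\Gamma_\fa$. Then $\Pi$ is a tensor product of modules $P_n(\epsilon,\epsilon')$ for the self-dual classes and Gelfand--Graev modules for the other classes.
\end{lemma}
\begin{proof}
Write $\Pi=Av$, where the generators $T_j$ of $H_\fa$ act on $v$ by $-1$. Fix a self-dual class, and let $s$ be the automorphism of $A$ inverting $X_n$. By the Bernstein relation there is $b\in\C[X_n^{\pm1}]$ such that $I=(1-X_n^2)T_n-b$ satisfies $If=s(f)I$ for $f\in A$, and $I^2$ is a non-zero element of $\C[X_n^{\pm1}]$. If $Iv=\varphi v$, then $\varphi\, s(\varphi)=I^2$. By unique factorization, $\varphi$ is an element of $\C[X_n^{\pm1}]$ times a monomial in the other variables, and this monomial has square $1$. Hence $\C[X_n^{\pm1}]v$ is stable under the basic subalgebra.

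By Section \ref{S:basic}, some $X_n^cv$ is an eigenvector of $T_n$ or of $T_0'$. The same holds for $(X_1\cdots X_n)^cv$, on which $T_1,\ldots,T_{n-1}$ act by $-1$. So this vector is an eigenvector of $T_n$ or of $T_0$. Modify $v$ in this way for each self-dual class. Frobenius reciprocity gives a map from the required tensor product to $\Pi$, which matches free generators over $A$.
\end{proof}

\section{Jacquet modules}

Fix two Witt towers whose classes differ by that of a line, and take $V$ in one and $W$ in the other. If $V$ is the larger space, then $V=Z\oplus W\oplus Fe\oplus Z^*$, where $e$ is anisotropic and $Z$, $Z^*$ are isotropic with dual bases $z_1,\ldots,z_r$ and $z_1^*,\ldots,z_r^*$. Put $z_{r+1}=e$, and let $Z_i$ be the span of $z_1,\ldots,z_i$. Let $N$ be the unipotent radical of the stabilizer of $Z_1\subset\cdots\subset Z_r$, and $R=\OO(W)N$. A non-trivial character $\psi$ of $F$ gives the character $\psi(n)=\psi(\sum_{i\leq r}\langle nz_{i+1},z_i^*\rangle)$ of $N$. It is conjugate to its inverse by an element centralizing $\OO(W)$, and we do not distinguish the two.

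Put $J_W\pi=\pi_{N,\psi}$ and $K_V\sigma=\ind_R^{\OO(V)}(\sigma\otimes\psi)$. If $V$ is the smaller space, put $K_V\sigma=J_V\sigma$. For $\sigma$ cuspidal and $\pi$ of finite length, define
\[
m(\pi,\sigma)=\dim\Hom_{\OO(V)}(K_V\sigma,\pi).
\]
This is at most $1$ if $\pi$ is irreducible (\cite{AGRS}, \cite[\S15]{GGP}). If both representations are cuspidal, it is symmetric.

Let $\mathcal P_{k+1}=\GL_k\ltimes F^k$ be the mirabolic group, with the functors $\Phi^\pm,\Psi^\pm$ of \cite{BZ2}. Any representation of $\mathcal P_{k+1}$ has a natural filtration with quotients $(\Phi^+)^{k-j}\Psi^+(\nu^{-1/2}E_j)$, where $E_j$ is a representation of $\GL_j$, $0\leq j\leq k$, and $j=0$ is at the bottom. The restriction of this quotient to $\GL_k$ is $E_j\times\Gamma_{k-j}$. We call the $E_j$ the derivatives.

\begin{lemma}\label{L:filt}
Let $V'=V\oplus Fe$, and let $\pi$ be a representation of $\OO(V')$. Then $\nu^{-1/2}\Jac_k(\pi|_{\OO(V)})$ extends to $\mathcal P_{k+1}\times\OO(V_k)$, with derivatives $J_{V_k}(\Jac_j\pi)$ for $0\leq j\leq k$.
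\end{lemma}
\begin{proof}
Let $Y\subset V$ be isotropic of dimension $k$. The unipotent radical of its stabilizer in $\OO(V)$ is normal in that for $\OO(V')$, with quotient $\Hom(Fe,Y)$. This gives the action of $\mathcal P_{k+1}$. Taking coinvariants in stages shows that the $j$-th derivative is a twist of $J_{V_k}(\Jac_j\pi)$. On $\GL_j$, the modulus characters for $\Jac_j\pi$, for $\Jac_k(\pi|_{\OO(V)})$ and for $\GL_j\times\GL_{k-j}$ are the powers of $\nu$ with exponents $\dim V-j$, $\dim V-k-1$ and $k-j$. The first exceeds the sum of the other two by $1$, which accounts for the factor $\nu^{-1/2}$.
\end{proof}

The following is the analogue for Bessel model spaces of a theorem of Bushnell and Henniart \cite{BH}; compare also \cite[Theorem 15.1]{GGP}.

\begin{prop}\label{P:jac}
If $\sigma$ is cuspidal, then $\Jac_k(K_V\sigma)\cong\Gamma_k\otimes K_{V_k}\sigma$. Suppose that $V\supset W$ and $k\leq r$, and let $\bar P=M\bar N_k$ be the stabilizer of $\langle z_1^*,\ldots,z_k^*\rangle$. Then the functions supported on $R\bar P$ surject onto the Jacquet module for $\bar P$, and on them the isomorphism is integration over $\bar N_k$.
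\end{prop}
\begin{proof}
Assume first that $V\supset W$. We examine the orbits of $R$ on isotropic $k$-spaces $Y$. Let $N_Y$ be the unipotent radical of the stabilizer of $Y$. Call $Y$ general if $Z_l\cap Y^\perp=0$ for $l=\min(k,r+1)$. This is an open condition. By \cite[6.9]{BZ1}, the remaining $Y$ contribute nothing, provided that $(\sigma\otimes\psi)_{R\cap N_Y}=0$ for each of them.

So let $Y$ be not general. We may assume that $\psi$ is trivial on $N\cap N_Y$. Identify the Lie algebra of $\OO(V)$ with $\wedge^2V$, so that the Lie algebra of $N_Y$ is $Y\wedge Y^\perp$. If $j\leq r$, $u\in z_j+Z_{j-1}$ and $w\in Z_j^\perp$, then $\exp(u\wedge w)$ lies in $N$, and $\psi$ takes the value $\psi(\langle w,z_{j+1}\rangle)$ on it. Let $L$ be $Y$ or $Y^\perp$. If $z_j\in L+Z_{j-1}$, it follows that $z_{j+1}$ is orthogonal to $L^\perp\cap Z_j^\perp$. That is,
\[
z_j\in L+Z_{j-1}\ \Longrightarrow\ z_{j+1}\in L+Z_j.
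\]
Since the vectors in $e+Z$ are anisotropic, the case $L=Y$ gives $Y\cap Z=0$. Let $i\leq l$ be minimal with $z_i\in Y^\perp+Z_{i-1}$. The case $L=Y^\perp$ gives $Z_{r+1}\subset Y^\perp+Z_{i-1}$. Hence $Y'=Y\cap Z_{i-1}^\perp$, which has dimension $k-i+1>0$, lies in $Z\oplus W$. After moving $Y$ by $N$ we have $Y'\subset W$. Let $y\in Y'$ and $w\in W\cap Y'^\perp$. As $Y'^\perp=Y^\perp+Z_{i-1}$, there is $z\in Z$ with $w+z\in Y^\perp$. The element $\exp(y\wedge(w+z))$ of $R\cap N_Y$ acts on $\sigma\otimes\psi$ as $\sigma(\exp(y\wedge w))$. The elements $\exp(y\wedge w)$ generate the unipotent radical of the stabilizer of $Y'$ in $\OO(W)$. The coinvariants therefore vanish by cuspidality.

If $k\leq r$, the general $Y$ form the orbit of $\langle z_1^*,\ldots,z_k^*\rangle$. The group $R\cap\bar P=R\cap M$ is the product of a maximal unipotent subgroup of $\GL_k$ and the Bessel subgroup of $\OO(V_k)$. Both assertions follow.

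Let $k>r$. By Witt's theorem the general $Y$ form the orbit of $Z^*\oplus Y'$, where $Y'=Y''\oplus F(e+w_0)$, with $Y''\subset W$ isotropic and $w_0\in W$ anisotropic and orthogonal to $Y''$. The stabilizer of $Y$ in $N$ maps isomorphically onto the group of unipotent transformations of $Y$ which are trivial on $Y'$ and preserve the flag $Y'\subset Y'+Fz_r^*\subset\cdots\subset Y$. On it, $\psi$ is the restriction of a non-degenerate character for a full flag through $Y''\subset Y'$. The stabilizer of $Y$ in $\OO(W)$ maps onto $\mathcal P_{k-r}\times\OO(V_k)$. Up to a twist, the coinvariants of $\sigma$ by the kernel form the representation of Lemma \ref{L:filt} attached to $W=w_0^\perp\oplus Fw_0$ and $Y''$. Since $\sigma$ is cuspidal, its only derivative is $J_{V_k}\sigma$, for $j=0$. Induction in stages gives $\Gamma_k\otimes J_{V_k}\sigma$.

Finally let $V\subset W$. Choose $U\supset W$ with $U_l=V$ for some $l$. Computing a Jacquet module of $K_U\sigma$ in two ways gives $\Gamma_l\otimes\Jac_k(K_V\sigma)\cong\Gamma_l\otimes\Gamma_k\otimes K_{V_k}\sigma$. Now tensor with a cuspidal representation of $\GL_l$ and take coinvariants.
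\end{proof}

By Lemma \ref{L:proj} we recover the projectivity of $K_V\sigma$. So $m(-,\sigma)$ is additive in exact sequences. If $V\supset W$, it equals $\dim(J_W\pi\otimes\sigma)_{\OO(W)}$, since both numbers are additive and they agree on irreducible $\pi$. Frobenius reciprocity gives
\begin{equation}\label{E:her}
m(\xi\rtimes\pi_0,\sigma)=\dim\Hom(\Gamma_k,\xi)\cdot m(\pi_0,\sigma)
\end{equation}
for $\xi$ and $\pi_0$ of finite length.

\section{Bessel models}

\begin{theorem}\label{T:bessel}
Let $\sigma$ be a cuspidal representation of $\OO(W)$, and $\fs=(\fa,\sigma_0)$ a Bernstein component of $\OO(V)$. If $m(\sigma_0,\sigma)=0$, then $(K_V\sigma)_\fs=0$. Assume that $m(\sigma_0,\sigma)=1$.
\begin{enumerate}[(1)]
\item For every self-dual cuspidal $\rho$ there is exactly one sign $\epsilon(\rho)$ such that $m(\tau^{\epsilon(\rho)}(\rho),\sigma)=1$. It satisfies
\[
\alpha(\rho,\sigma)=\left|\alpha(\rho,\sigma_0)-\epsilon(\rho)/2\right|,
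\]
and this equation determines it if $\alpha(\rho,\sigma_0)>0$.
\item The $H_\fs$-module $(K_V\sigma)_\fs$ is a tensor product over the classes in $\fa$. The factor is $P_n(\epsilon(\rho),\epsilon(\rho'))$ for a self-dual class of multiplicity $n$, and the Gelfand--Graev module for any other class.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{P:jac}, the restriction of $(K_V\sigma)_\fs$ to $H_\fa$ is a sum of $m(\sigma_0,\sigma)$ copies of $\Gamma_\fa$. This proves the first assertion.

(1) The existence and uniqueness of $\epsilon=\epsilon(\rho)$ follow from \eqref{E:her} and additivity. Let $\tau=\tau^{-\epsilon}(\rho)$ be the other constituent. Its Jacquet module is $\rho\nu^y\otimes\sigma_0$, where $y=-\epsilon\alpha(\rho,\sigma_0)$. Let $d$ be the degree of $\rho$. Take a cuspidal $\xi$ of large degree, so that $\pi=\xi\rtimes\tau$ is a representation of $\OO(U\oplus Fe)$, where $U_r=W$ and $r>d$. Take a cuspidal $\xi'$ of degree $r-d$ outside the classes of $\rho$, $\xi$ and $\xi^\vee$.

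We compute the component of $\pi|_{\OO(U)}$ attached to $(\rho,\xi',\sigma)$ using Lemma \ref{L:filt}. Only $j=0$ and $j=d$ can contribute. By \eqref{E:her}, $m(\pi,\sigma)=0$ and $m(\xi\rtimes\sigma_0,\sigma)=1$. So $j=0$ contributes nothing, and $j=d$ contributes $\rho\nu^{y+1/2}\times\Gamma_{r-d}$. We obtain a non-zero module over the basic algebra of $(\rho,\sigma)$ on which $X$ is a scalar. On such a module $T_0$ and $T_1$ commute, so it contains a character. Thus $\rho\nu^{y+1/2}\rtimes\sigma$ is reducible, that is, $\alpha(\rho,\sigma)=|y+1/2|$.

(2) By Lemma \ref{L:rankone} the module is such a tensor product, for some signs. Let $U$ be the space of $\rho\rtimes\sigma_0$. By Proposition \ref{P:jac}, the restriction of our module to the basic subalgebra of $\rho$ is a multiple of the corresponding component of $K_U\sigma$. Its one-dimensional quotients are therefore $\tau^{\epsilon(\rho)}(\rho)$ and $\tau^{\epsilon(\rho')}(\rho')$, and this identifies the signs.
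\end{proof}

\smallskip
\noindent
{\bf Remark:} Let $V$ be split of odd dimension, $W$ an anisotropic plane with discriminant character $\omega$, and $\sigma$ trivial. For the Iwahori component, $\rho=1$, $\rho'$ is the unramified quadratic character, and $\alpha=\beta=1/2$. For a quadratic character $\chi$, the number $\alpha(\chi,\sigma)$ is $1$ if $\chi\in\{1,\omega\}$ and $0$ otherwise. So the signs are $(-,-)$ if $\omega$ is unramified and $(-,+)$ if it is ramified. Twisting by $\rho'$ composed with the spinor norm turns the latter into $(+,-)$. These are the characters $T_n\mapsto q$, $T_0\mapsto1$ and $T_0\mapsto-1$ of \cite{CS1}.

\section{Restricting irreducible representations}

Let $V'=V\oplus Fe$, and let $\pi$ be an irreducible representation of $\OO(V')$. Fix a cuspidal representation $\sigma$ of $\OO(W)$, where $W=V_r$. Put
\[
\cM=\nu^{-1/2}\bigl(\Jac_r(\pi|_{\OO(V)})\otimes\sigma\bigr)_{\OO(W)},\qquad \cM_k=(\Phi^-)^{r-k}\cM\quad(0\leq k\leq r).
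\]
By Lemma \ref{L:filt}, the derivatives of $\cM_k$ are the representations of finite length
\[
E_j=(J_W\Jac_j\pi\otimes\sigma)_{\OO(W)},\qquad 0\leq j\leq k.
\]
For a component $\fa$ of $\GL_k$, write $M_\fa=(\cM_k)_\fa$ and $E_\fa=(E_k)_\fa$. Then $M_\fa$ is filtered by the modules $E_\fb\times\Gamma_\fc$ with $\fb+\fc=\fa$. It is finitely generated over $A$, of rank $m(\pi,\sigma)$. The dimension of $E_\fa$ is the number $e_\sigma(\fa)$ defined in \eqref{E:e}. For a single class $\rho$ of degree at most $r$, let $g_\rho$ be the characteristic polynomial of $X$ on $E_\rho$.

\begin{lemma}\label{L:mir}
Let $\fa$ be a component of $\GL_k$, and $\rho\in\fa$ a class of degree $d$. There is an exact functor which attaches to a representation $\cL$ of $\mathcal P_{k+1}$ an $A$-submodule $\cL_\fa^\rho$ of $\cL_\fa$, with the following properties.
\begin{enumerate}[(1)]
\item Up to an unramified twist, $\cL^\rho_\fa\cong\C[X_\rho^{\pm1}]\otimes((\Phi^-)^d\cL)_{\fa-\rho}$.
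\item Suppose that $\cL$ has only one non-zero derivative, which has finite length and lies in the component $\fb$, where $\fa=\fb+\fc$. Then $\cL_\fa/\cL^\rho_\fa$ is killed by a non-zero polynomial in $X_\rho$ and is pure of dimension $|\fc|$. It vanishes if $\fb$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F^{k+1}=D\oplus D'\oplus Fx_{d+1}$, where $D=\langle x_1,\ldots,x_d\rangle$ and $\GL_k=\GL(D\oplus D')$. The mirabolic group of $D\oplus Fx_{d+1}$ acts on the coinvariants of $\cL$ by $\Hom(D',D)$. In the resulting filtration, only the bottom and top pieces have a cuspidal part for $\GL(D)$. Define $\cL^\rho_\fa$ as the contribution of the bottom piece.

For $0\leq i\leq d$, let $U_i$ be the unipotent radical of the parabolic subgroup of $\GL_{k+1}$ with the ordered blocks
\[
Fx_1,\ \ldots,\ Fx_i,\ Fx_{i+1}\oplus D',\ Fx_{i+2},\ \ldots,\ Fx_{d+1}.
\]
Let $\psi$ be its character given by the sum of the entries in the positions $(x_j,x_{j+1})$. The bottom piece is $\Gamma_d\otimes\cL_{U_d,\psi}$, while $\cL_{U_0,\psi}$ is a twist of $(\Phi^-)^d\cL$. We compare them by root exchange \cite{GRS}. The groups $U_i$ and $U_{i-1}$ arise from their intersection by adjoining $\Hom(D',Fx_i)$ and $\Hom(Fx_{i+1},D')$. Modulo the kernel of $\psi$ on the intersection, these are complementary Lagrangians in a Heisenberg group. By the Stone--von Neumann theorem, the two spaces of coinvariants agree up to an unramified character of $\GL(D')$. This proves (1).

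The top piece is the space of coinvariants by $\Hom(D'\oplus Fx_{d+1},D)$. It is a representation of $\GL_d\times\mathcal P_{k-d+1}$ whose derivatives are twists of Jacquet modules of the derivatives of $\cL$. In case (2) the quotient is thus $E'\times\Gamma_\fc$, where $E'$ is finite dimensional, $X_\rho$ acts through $E'$, and $E'=0$ if $\rho\notin\fb$.
\end{proof}

The next proof is modelled on the theory of the constant term of Whittaker functions \cite{LM,D}.

\begin{lemma}\label{L:kirillov}
If $m(\pi,\sigma)=1$ and $1\leq k\leq r$, then $\cM_k$ has no non-zero $\GL_k$-submodule of finite length.
\end{lemma}
\begin{proof}
We use the Bessel data of $W\subset V'$. Let $MN_k$ be the stabilizer of $Z_k$, and let $z$ be the scalar $\varpi$ in $\GL_k\subset M$. Put $B=K_{V'}\sigma$ and $B_0=K_{V'_k}\sigma$. The Bessel functional $\ell$ on $\pi\otimes\sigma$ defines a map
\[
\phi:B\to\pi^\vee,\qquad \phi(f)(v)=\int_{R\backslash\OO(V')}\ell(gv\otimes f(g))\,dg,
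\]
which is onto because $\pi$ is irreducible. Take Jacquet modules for $\bar P$. By Proposition \ref{P:jac} and Casselman's pairing \cite[\S4]{Ca}, we get a surjection $\phi_0:\Gamma_k\otimes B_0\to(\pi_{N_k})^\vee$. Its source is induced from $R\cap M$. So $\phi_0$ is attached, by the same formula, to a functional $\ell_0$ on $\pi_{N_k}\otimes\sigma$, and $\ell_0$ factors through $E_k$. We prove two facts about it.

(a) \emph{For $v\in\pi$ and $s\in\sigma$, we have $\ell(z^jv\otimes s)=\ell_0(z^jv\otimes s)$ if $j\gg0$.} Choose a small compact open subgroup $C=(C\cap M)(C\cap\bar N_k)$ of $\bar P$ which fixes $v$ and satisfies $z^{-1}Cz\subset C$. Let $f\in B$ be supported on $RC$ and equal to $s$ on $C$. For $j\geq0$, the number $\phi(f)(z^jv)$ is a volume times the left side. By Proposition \ref{P:jac}, the pairing of the images of $\phi(f)$ and $z^jv$ in the Jacquet modules is the same volume times the right side. The two pairings agree for $j\gg0$ by Casselman's theorem.

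(b) \emph{The $\GL_k$-translates of $\ell_0$ separate the points of $E_k$.} Work in one Bernstein component of $M$. A smooth functional on $E_k$ gives an $\OO(V'_k)$-map $B_0\to(\pi_{N_k})^\vee$. The component of $B_0$ is finitely generated and projective, so this map lifts through $\phi_0$ to $b\mapsto\sum\gamma_i\otimes\zeta_i(b)$, where the $\zeta_i$ are endomorphisms of the component. By Theorem \ref{T:bessel} the component is free of rank one over $A$. So each $\zeta_i$ is given by an element of $A$ commuting with the Hecke algebra, that is, by an element of the Bernstein center.

For each class, the center consists of the symmetric polynomials in the $X_i+X_i^{-1}$ if the class is self-dual, and of the symmetric Laurent polynomials in the $X_i$ if it is not. Hence the center for $M$ is generated by the center for $\GL_k$ and the center for $\OO(V')$. The latter acts on $\pi_{N_k}$ by scalars. So our map is $b\mapsto\phi_0(\gamma\otimes b)$ for a single $\gamma\in\Gamma_k$. In other words, the functional is an integral of translates of $\ell_0$ against $\gamma$. This proves (b).

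Now $\cM_k$ is a quotient of $\pi\otimes\sigma$, equivariantly for $\GL_k$ up to a character, and $\ell$ descends to its Whittaker functional. Let $w$ lie in a submodule of finite length, and let $g\in\GL_k$. The function $j\mapsto\ell(z^jgw)$ vanishes for $j\ll0$, because $gw$ is fixed by a lattice in $F^k\subset\mathcal P_{k+1}$. It satisfies a linear recurrence, so it vanishes identically. By (a), the analogous function for $\ell_0$ vanishes for $j\gg0$, hence for all $j$. By (b), $w$ maps to zero in $E_k$. The remaining pieces of the filtration are pure of positive dimension, so $w=0$.
\end{proof}

\begin{prop}\label{P:key}
Assume that $m(\pi,\sigma)=1$. Let $\fa$ be a non-empty component of degree at most $r$, in which $\rho$ has multiplicity $n_\rho$. Suppose that $M_\fb$ is free over its ring $A$ for all $\fb\subsetneq\fa$. Then $E_\fa$ embeds in $\bigotimes_\rho Y_{n_\rho}(g_\rho)$, and the embedding is onto if and only if $M_\fa$ is free.
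\end{prop}
\begin{proof}
Write $M=M_\fa$, and let $M^\rho$ be the submodule given by Lemma \ref{L:mir}. It is free of rank one by hypothesis, it contains the bottom piece $\Gamma_\fa$, and $M/M^\rho$ is killed by a non-zero polynomial in $X_\rho$.

The $A$-torsion of $M$ is its torsion over the center, so it is an $H_\fa$-submodule. It embeds in every $M/M^\rho$, so it is finite dimensional by \cite{AK}. By Lemma \ref{L:kirillov} it is zero.

The pieces of the filtration supported in codimension one are the $E_\rho\times\Gamma_{\fa-\rho}$. Hence the divisor of the torsion module $M/\Gamma_\fa$ is that of
\[
f=\prod_\rho\prod_{i=1}^{n_\rho}g_\rho(X_{\rho,i}),
\]
where the $X_{\rho,i}$ are the variables of the class $\rho$. Since $A$ is factorial, $M$ is contained in $\widetilde M=f^{-1}\Gamma_\fa$, and $\widetilde M/M$ is supported in codimension at least two. So $M$ is free if and only if $M=\widetilde M$. As $f$ is central, $\widetilde M\cong\Gamma_\fa$ as an $H_\fa$-module.

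The divisor of $\widetilde M/M^\rho$ consists of hyperplanes on which $X_\rho$ is constant. The divisor of $M^\rho/\Gamma_\fa$ contains no such hyperplane, by Lemma \ref{L:mir}(1) and exactness. Their sum is the divisor of $f$. Since $M^\rho$ is free, we get $M^\rho=g_\rho(X_\rho)\widetilde M$. If $M^\circ$ denotes the $H_\fa$-submodule generated by all the $M^\rho$, it follows that
\[
\widetilde M/M^\circ\cong\bigotimes_\rho Y_{n_\rho}(g_\rho).
\]

It remains to show that $M/M^\circ=E_\fa$. By Lemma \ref{L:mir}(1), each $M^\rho$ maps to zero in the top piece $E_\fa$. Let $L=E_\fb\times\Gamma_\fc$ be any other piece, and choose $\rho\in\fc$. By exactness, it suffices to show that $L^\rho$ generates $L$. Now $L$ is generated by a copy of $\Gamma_\fc\otimes E_\fb$, in which $X_\rho$ is one of the variables of $\fc$. The image of this copy in $L/L^\rho$ is killed by a polynomial in $X_\rho$, so its support has dimension less than $|\fc|$. By purity the image is zero, as required.
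\end{proof}

\begin{theorem}\label{T:criterion}
Let $\pi$ be an irreducible representation of $\OO(V')$. Then $\pi|_{\OO(V)}$ is projective if and only if \eqref{E:mult} holds for every $r$, every cuspidal representation $\sigma$ of $\OO(V_r)$, and all $\rho_1,\ldots,\rho_n$ of total degree at most $r$. In that case, every non-zero Bernstein component of $\pi|_{\OO(V)}$ is one of the modules in Lemma \ref{L:rankone}.
\end{theorem}
\begin{proof}
Jacquet functors preserve projectivity. Together with Lemma \ref{L:proj}, this shows that the restriction is projective if and only if $M_\fa$ is free over $A$ for all $\sigma$ and all $\fa$ of degree $r$. The same then holds in every degree $k<r$: add to $\fa$ a class of degree $r-k$ which occurs in no $E_j$, and apply Lemma \ref{L:mir}.

If $m(\pi,\sigma)=0$, the modules $M_\fa$ are torsion. They are all free exactly when all $E_\fa$ vanish, which is \eqref{E:mult}. If $m(\pi,\sigma)=1$, use Proposition \ref{P:key}, Lemma \ref{L:Y} and induction on $|\fa|$. They show that all $M_\fa$ are free exactly when $\dim E_\fa=\prod_\rho e_\sigma(\rho)^{n_\rho}$ for all $\fa$, which is again \eqref{E:mult}. In that case $M_\fa\cong\Gamma_\fa$, and Lemma \ref{L:rankone} applies.
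\end{proof}

\section{Projective restrictions}

Cuspidal representations have projective restriction. So let $\pi$ be irreducible with cuspidal support $(\rho_1,\ldots,\rho_t;\pi_c)$, where $t\geq1$, and let $k$ be the total degree of the $\rho_i$. For a cuspidal representation $\sigma$ of $\OO(V_r)$ write $r=r(\sigma)$. The Bessel models of $\pi_c$ are indexed by
\[
\mathcal S=\{\sigma:\ r(\sigma)\geq k,\ m(\pi_c,\sigma)=1\}.
\]
The Witt index of $V$ is at least $k-1$. If it equals $k-1$, then $\mathcal S$ is empty.

Let $\tau$ be one of the four characters of Section \ref{S:basic}, for a self-dual $\rho$ and $\sigma_0=\pi_c$. Let $\St_n(\tau)$ be the character of the algebra of type $\widetilde C_n$ which is $-1$ on $T_1,\ldots,T_{n-1}$ and agrees with $\tau$ on the end generators. We call it a generalized Steinberg representation, although it need not be tempered. By Theorem \ref{T:bessel},
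\begin{equation}\label{E:st}
m(\St_n(\tau),\sigma)=m(\tau,\sigma)\qquad(n\geq1).
\end{equation}

\begin{theorem}\label{T:list}
Assume that the Witt index of $V$ is at least $k$, or that $t\geq4$. Then $\pi|_{\OO(V)}$ is projective if and only if both of the following hold.
\begin{enumerate}[(1)]
\item Either $\pi\cong\St(\Delta)\rtimes\pi_c$ for a segment $\Delta$, or $\pi\cong\St_t(\tau)$ with $m(\tau,\sigma)=1$ for all $\sigma\in\mathcal S$.
\item $r(\sigma)<k+d$ for all $\sigma\in\mathcal S$, where $d=k/t$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $m(\pi_c,\sigma)=0$, then $e_\sigma=0$ by \eqref{E:her}. If $m(\pi_c,\sigma)=1$, then \eqref{E:her} shows that exactly one irreducible representation with the cuspidal support of $\pi$ has $m(-,\sigma)=1$. It is a constituent of $\xi\rtimes\pi_c$ for every generic $\xi$ which gives that support.

Assume (1) and (2), and let $m(\pi_c,\sigma)=1$. Only sequences from the classes of $\rho_1$ and $\rho_1^\vee$ matter in \eqref{E:mult}, and by (2) their length $n$ is at most $t$. For $\pi=\St(\Delta)\rtimes\pi_c$, each application of $\Jac_d$ removes one of the two ends of $\Delta$. So $e_\sigma$ equals $2^n$ if the class is self-dual, and $1$ otherwise. For $\pi=\St_t(\tau)$, it equals $m(\tau,\sigma)$ if $n<t$, by \eqref{E:st}. If $n=t$, then $\sigma\in\mathcal S$ and it equals $1=m(\tau,\sigma)$. Thus \eqref{E:mult} holds.

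Conversely, assume \eqref{E:mult}. Call $\sigma$ \emph{active} if $e_\sigma$ is not identically zero, or equivalently if $m(\pi,\sigma)=1$. Let $E$ be the Hecke module of $\pi$, and let $\sigma$ be active. By Theorem \ref{T:bessel}, $E=Av$, where $v$ is the image of the inducing vector of $K_{V'}\sigma$. Let $\rho$ be a class in the support of $\pi$, of degree $d\leq r(\sigma)$. The vector $v$ also transforms by the inducing character of $K_{V'_d}\sigma$, and $X_\rho$ acts on the eigenspace of that character with characteristic polynomial $g_\rho$. Hence $g_\rho(X_\rho)v=0$, and
\begin{equation}\label{E:kill}
g_\rho(X_\rho)E=0.
\end{equation}
In particular $e_\sigma(\rho)\neq0$. Suppose that the support of $\pi$ has $s$ classes up to duality, of degrees $d_1\leq\cdots\leq d_s$ and multiplicities $n_1,\ldots,n_s$. The function $e_\sigma$ vanishes on $n_i+1$ copies of the $i$-th class, so \eqref{E:mult} gives
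\begin{equation}\label{E:room}
r(\sigma)<(n_i+1)d_i\qquad\text{for all $i$ and all active $\sigma$}.
\end{equation}

\smallskip
\noindent
\emph{Witt index at least $k$.} The restriction of $\pi_c$ to $\OO(V_k)$ is non-zero, so $\mathcal S$ is non-empty by Lemma \ref{L:filt}. Every $\sigma\in\mathcal S$ is active, since $e_\sigma(\rho_1,\ldots,\rho_t)\neq0$. Thus \eqref{E:room}, for $i=1$, gives $s=1$ and (2). Put $g=g_\rho$ and $h=\deg g$. By Proposition \ref{P:key}, $E\cong Y_t(g)$. So $E$ has dimension $h^t$, and it has a weight $[a;t]$. Hence $\pi$ is a constituent of $\St[a;t]\rtimes\pi_c$, whose Hecke module has dimension $2^t$ if the class is self-dual and $1$ otherwise. Either $\pi$ is the whole induced representation, or the class is self-dual and $h=1$. In the second case $\pi=\St_t(\tau)$, and \eqref{E:st} gives the condition in (1).

\smallskip
\noindent
\emph{Witt index $k-1$, and $t\geq4$.} We begin with an observation. Let $\tau$ be irreducible with cuspidal support $(\rho;\pi_c)$, where $\rho$ has degree $d$. Then
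\begin{equation}\label{E:exist}
m(\tau,\sigma)=1\quad\text{for some $\sigma$ with }r(\sigma)\geq k-d.
\end{equation}
Indeed, $\tau|_{\OO(V_{k-d})}$ is non-zero, and only $j=0$ can occur in Lemma \ref{L:filt} because $V_{k-d}$ has Witt index $d-1$. Call $\tau$ a \emph{remainder} if it occurs in a Jacquet module of $\pi$. For a remainder, $\sigma$ is active.

Taking a remainder in the first class, we get $k-d_1<(n_i+1)d_i$ for all $i$. Suppose that $s>1$. The inequality for $i=1$ gives $s=2$, $n_2=1$ and $d_2<2d_1$. The one for $i=2$ gives $(n_1-1)d_1<d_2$, so that $t\leq3$. Hence $s=1$.

Fix an active $\sigma$ with $r(\sigma)\geq(t-1)d$, and let $a_1,\ldots,a_h$ be the roots of $g=g_\rho$. By \eqref{E:kill}, $E$ is a quotient of $Y_t(g)$. By Proposition \ref{P:key}, $E_\fa\cong Y_{t-1}(g)$ when $\fa$ is $t-1$ copies of the class. View the cuspidal support as a multiset $S$ of $t$ numbers, taken up to inversion if the class is self-dual. By Lemma \ref{L:Y}, $S$ contains each $[a_i;t-1]$. So $\pi$ is a constituent of
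\begin{equation}\label{E:big}
\St[a_1;t-1]\times\St[b;1]\rtimes\pi_c
\end{equation}
for some $b$. There are three cases.

(i) \emph{The class is not self-dual.} Then $h^{t-1}=\dim E_\fa=\dim E$, and this is at most $t$ by \eqref{E:big}. So $h=1$ and $E=\St[a_1;t]$. Thus $\pi=\St(\Delta)\rtimes\pi_c$.

(ii) \emph{The class is self-dual and $S$ contains a reducibility point.} Let $\tau,\tau'$ be the two constituents at that point, named so that $\pi$ is a constituent of some $\xi\rtimes\tau$. Apply \eqref{E:exist} to $\tau'$ to get $\sigma'$. Then $m(\pi_c,\sigma')=1$ and $m(\tau,\sigma')=0$. By \eqref{E:her}, $\sigma'$ is not active, so $m(-,\sigma')$ vanishes on all remainders. Each remainder is therefore one of two characters of the basic subalgebra, one with $X>0$ and one with $X<0$.

Since $2(t-1)>t$, any two of the $[a_i;t-1]$ meet in $S$. So all coordinates of the weights of $Y_t(g)$, and hence of $E$, lie in $a_1^{\pm1}Q^{\mathbb Z}$. Only one of the two characters can then occur. The semisimple operators $T_0'$ and $T_t$ are thus scalars on $E$, and so is $X_t$. The relations $T_jX_jT_j=QX_{j+1}$ now show that $Av=\C v$. Hence $\pi$ is a generalized Steinberg representation.

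(iii) \emph{The class is self-dual and $S$ contains no reducibility point.} All remainders are fully induced, so $\dim E=2h^{t-1}$. Since $E$ is a quotient of $Y_t(g)$, we have $h\geq2$. By \eqref{E:big}, $\dim E\leq2^tt$, so $h\leq3$. If $S$ is a segment $\Delta$ up to inversions, then $\pi$ is a constituent of $\St(\Delta)\rtimes\pi_c$, and it is the whole representation by dimension.

Suppose that $S$ is not a segment. Let $w$ be a weight of $Y_{t-1}(g)$, of multiplicity $\mu$, which comes from $(j_1,\ldots,j_h)$ in Lemma \ref{L:Y}. The numbers $a_iQ^{-j_i}$ are the zeros of $g(X)\prod_{x\in w}(X-xQ^{-1})/(X-x)$, so they depend only on $w$. The weights of $Y_t(g)$ beginning with $w$ are the $(w,a_iQ^{-j_i})$, each taken $\mu$ times. Those of $E$ are $(w,c)$ and $(w,c^{-1})$, each taken $\mu$ times, where $c$ completes $w$ to $S$. Therefore two of the numbers $a_iQ^{-j_i}$, with different indices, are $c$ and $c^{-1}$.

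Take $j_i=t-1$ for one index $i$. As $S$ is not a segment, $c^{\pm1}\neq a_iQ^{1-t}$. So $h=3$, and the other two roots have product $1$. This holds for every $i$, whence $a_1=a_2=a_3=\pm1$. Now take $(j_1,j_2,j_3)=(t-2,1,0)$. No two of $Q^{2-t},Q^{-1},1$ have product $1$, a contradiction.
\end{proof}

For the pair considered in \cite{CS1}, the theorem takes the following form.

\begin{cor}
Let $n\geq3$, and let $\pi$ be an irreducible subquotient of an unramified principal series of the split group $\OO_{2n+2}$. Then $\pi$ is projective over $\OO_{2n+1}$ if and only if it extends the Steinberg representation of $\SO_{2n+2}$ or its unramified quadratic twist, or it is an irreducible representation $\St(\Delta)\rtimes1$ induced from the Siegel parabolic subgroup.
\end{cor}

\smallskip
\noindent
{\bf Remark:} The reflection in $e$ commutes with $\OO(V)$. So an irreducible representation of $\SO(V')$ is projective over $\SO(V)$ exactly when an irreducible representation of $\OO(V')$ containing it is projective over $\OO(V)$. Also, some hypothesis is needed in Theorem \ref{T:list}. For the split pair $\OO_3\subset\OO_4$, every irreducible principal series satisfies \eqref{E:mult}.

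\section{Restricting Steinberg}

Let $G$ now be any connected reductive group over $F$. Let $S$ be a maximal split torus, and $P$ a minimal parabolic subgroup containing $S$, with unipotent radical $U$. Projective representations are the summands of multiples of the regular representation on compactly supported functions. Hence projectivity is preserved by restriction to a closed subgroup and by compact induction from one.

\begin{lemma}\label{L:minimal}
A representation $\Pi$ of $G$ is projective if its restriction to $SU$ is projective.
\end{lemma}
\begin{proof}
We show that $\Pi$ is projective over every standard parabolic subgroup $P_1=L_1U_1$, by induction on the semisimple split rank $l$ of $L_1$. Let $S_1\subset S$ be the split center of $L_1$, and put $\Pi_1=\Pi\otimes\St_{L_1}$. Over $S_1U_1$ this is a multiple of $\Pi$, hence projective. The stabilizer in $P_1$ of a facet of the reduced building of $L_1$ is open, and compact modulo $S_1U_1$. By averaging splittings, $\Pi_1$ is projective over this stabilizer. So the chain complex of the building, tensored with $\Pi_1$, is a projective resolution of $\Pi_1$ over $P_1$ of length $l$. This settles the case $l=0$.

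In general there is an exact sequence \cite[\S3]{BoS}
\[
0\to\C\to C^1\to\cdots\to C^l\to\St_{L_1}\to0,
\]
where $C^i$ is the sum of the spaces $C^\infty(P_2\backslash P_1)$ over the standard parabolic subgroups $P_2\subset P_1$ of corank $i$. By induction, each $\Pi\otimes C^i=\bigoplus\ind_{P_2}^{P_1}\Pi$ is projective. Therefore $\Ext^1_{P_1}(\Pi,-)=\Ext^{l+1}_{P_1}(\Pi_1,-)=0$.
\end{proof}

\begin{theorem}\label{T:steinberg}
Let $G\subset G'$ be connected reductive groups over $F$, and let $G_0$ be the largest connected normal subgroup of $G'$ contained in $G$. The Steinberg representation $\St$ of $G'$ is projective over $G$ if and only if $G_0$ is anisotropic.
\end{theorem}
\begin{proof}
Define $P$ by a cocharacter of $S$ in general position. The parabolic subgroup of $G'$ defined by the same cocharacter contains a minimal one, $L'U'$, with $S\subset L'$ and $U\subset U'$. As a representation of $L'U'$ we have $\St\cong C_c^\infty(U')$, where $U'$ acts by translation and $L'$ by conjugation (\cite[\S3]{BoS}; see also \cite[\S5]{CS1} and \cite[\S6]{LP}).

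Join the Lie algebras $\mathfrak u\subset\mathfrak u'$ by a chain of $S$-stable subalgebras, each an ideal of codimension one in the next. Let $x_1,\ldots,x_m$ be weight vectors which generate the successive steps. The map $(u,c)\mapsto u\exp(c_1x_1)\cdots\exp(c_mx_m)$ is an $S$-equivariant homeomorphism $U\times F^m\to U'$. Hence
\[
\St|_{SU}\cong\ind_S^{SU}C_c^\infty(F^m),
\]
where $S$ acts on $F^m$ through its weights on $\mathfrak u'/\mathfrak u$. The non-zero ones are the positive weights of $S$ on $\mathfrak g'/\mathfrak g$. So the kernel of $S\to(F^\times)^m$ is the kernel of $S$ on $\mathfrak g'/\mathfrak g$.

Write $\mathfrak g'=\mathfrak g\oplus\mathfrak p$ as a $G$-module. The centralizer of $\mathfrak p$ in $\mathfrak g$ is an ideal of $\mathfrak g'$, and it contains every ideal of $\mathfrak g'$ lying in $\mathfrak g$. Thus it is the Lie algebra of $G_0$. It follows that the kernel of $S\to(F^\times)^m$ is finite exactly when $G_0$ is anisotropic.

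The representation $C_c^\infty(F)$ of $F^\times$ is projective, since each eigenspace of the units is free of rank one over $\C[\varpi^{\pm1}]$. So $C_c^\infty(F^m)$ is projective over $(F^\times)^m$. If the kernel is finite, it is projective over $S$, and Lemma \ref{L:minimal} shows that $\St$ is projective over $G$. If the kernel is infinite, a non-trivial subtorus of $S$ acts on $\St_U$ by a character. Then $\St_U$ is not projective over $S$, so $\St$ is not projective over $G$.
\end{proof}

\end{document}
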